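\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title{Unique Bernoulli $g$-measures by coupling twice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bernoulli measure, $g$-measure, coupling}
\subjclass[2020]{Primary 37A05, 37A35, 60G10}

\begin{abstract}
  We give a short proof of the theorem of Johansson, \"Oberg and
  Pollicott on uniqueness and the Bernoulli property of $g$-measures,
  including convergence of the iterates of the transfer operator.
  Their hypothesis, which involves an auxiliary sequence of blocks,
  is used only through its consequence
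  $$\liminf_{n\to\infty}\frac1{\log n}\sum_{k<n}(\var_k\log g)^2=0.$$
  The theorem then follows from one inequality between the scales $n$
  and $3n$, obtained by trying a coupling twice. No renewal theory,
  auxiliary Markov chain or approximation of $g$ is needed.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Fix a finite alphabet $S$, and let $T$ be the left shift on
$X_+=S^{\{0,1,2,\dots\}}$. Throughout, $g$ is a strictly positive
continuous function on $X_+$ with $\sum_{a\in S}g(ax)=1$ for all
$x$. The \emph{$g$-chain} started at $x^{(0)}=x$ grows by one symbol
at each step: $x^{(i)}=\xi_ix^{(i-1)}$, where $\xi_i=a$ with
conditional probability $g(ax^{(i-1)})$. Its transition operator is
the transfer operator
$$\CL f(x)=\sum_{a\in S}g(ax)f(ax),\qquad f\in C(X_+).$$
A \emph{$g$-measure}, in the terminology of Keane \cite{keane}, is a
probability measure $\mu$ with $\CL^*\mu=\mu$. Such measures exist by
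compactness and are $T$-invariant. We call $\mu$ \emph{Bernoulli} if
its natural extension is isomorphic to a Bernoulli shift.

Write $x\sim_ny$ if $x_i=y_i$ for $0\le i<n$, and put
$$\var_nf=\sup_{x\sim_ny}|f(x)-f(y)|,\qquad v_n=\var_n\log g.$$
The sequence $v_n$ decreases to zero. Uniqueness for summable $v_n$
goes back to Doeblin and Fortet \cite{doeblin}, while Bramson and
Kalikow \cite{bramson} showed that continuity is not enough. Berbee
\cite{berbee} obtained uniqueness when
$\sum_ne^{-v_1-\dots-v_n}=\infty$, and Johansson and \"Oberg \cite{jo}
when $\sum_nv_n^2<\infty$. The exponent $2$ cannot be increased
\cite{bhs}.

Johansson, \"Oberg and Pollicott \cite{jop} found a criterion that
contains both conditions and also yields the Bernoulli property. To a
sequence of positive integers $b_l$ they attach $B_0=0$,
$B_l=b_1+\dots+b_l$, and
\begin{equation}\label{e.r}
  s_l=\frac18\sum_{k=B_{l-1}}^{B_l-1}v_k^2,\qquad
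  r_l=\sqrt{2s_l}+2s_l.
\end{equation}
They couple two chains along blocks of lengths $b_l$, bound the length
of agreement by an auxiliary Markov chain, analyse that chain with the
Renewal Theorem, and approximate $\mu$ by Markov measures in the
$\bar d$-metric. Hulse \cite{hulse} argued that the renewal bound
needs a correction. By the same techniques he proved a modified
criterion, which restricts the growth of the blocks but retains the
main examples. Block couplings and renewal theory also underlie the
mixing rates of Gallesco and Takahashi \cite{gt}, and the theorem of
Berger, Conache, Johansson and \"Oberg \cite{bcjo}, which gives
uniqueness (without the Bernoulli property) when
$\limsup\sqrt n\,v_n<2$.

Our proof rests on two observations. The first is that the blocks can
be discarded: the hypothesis of \cite{jop} implies
\begin{equation}\label{e.log}
  \liminf_{n\to\infty}\frac{V(n)}{\log n}=0,
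  \qquad\text{where } V(n)=\sum_{k=0}^{n-1}v_k^2.
\end{equation}
The second concerns the probability that two coupled chains fail to
agree during the times $(n,2n]$. Replacing $n$ by $3n$ leaves room for
two attempts, so this probability is squared, up to an error
controlled by $nv_n^2$. Under \eqref{e.log} the errors are small on
average over the scales $n=3^j$, and a telescoping product produces
scales at which failure is unlikely.

The other ingredients are known. Retrying a failed coupling is
Doeblin's classical device. Coupling a whole block at once and
estimating the cost by a Hellinger integral is the idea of
\cite{jop}, and we use the form of the estimate given in
\cite{bcjo}. Like Hulse \cite{hulse}, we obtain the Bernoulli property
from Ornstein's very weak Bernoulli criterion, which is the only
substantial result that we quote.

The theorem below is \cite[Theorem 1.1]{jop} in its original
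generality, together with the convergence statement of that paper.

\begin{thm}\label{t.main}
  Suppose that, for some sequence of positive integers $b_l$, the
  numbers \eqref{e.r} satisfy
  \begin{equation}\label{e.jop}
    r_l\to0\qquad\text{and}\qquad
    \sum_{l=1}^\infty b_l\,e^{-r_1-\dots-r_l}=\infty.
  \end{equation}
  Then there is exactly one $g$-measure $\mu$, it is Bernoulli, and
  $\CL^nf\to\int f\,d\mu$ uniformly for every $f\in C(X_+)$. In
  particular, for every probability measure $\nu$ on $X_+$, we have
  $\CL^{*n}\nu\to\mu$ weakly, or equivalently in the Wasserstein
  metric.
\end{thm}

\section{Preliminaries and the main argument}

\subsection{The Bernoulli property and agreement on a window}

For $0\le m<N$, let $P_x^{m,N}$ be the law of
$(\xi_{m+1},\dots,\xi_N)$ for the chain started at $x$. With
$\dtv(P,Q)=\frac12\sum_w|P(w)-Q(w)|$, define
$$\beta(m,N)=\sup_{x,y\in X_+}\dtv\bigl(P_x^{m,N},P_y^{m,N}\bigr).$$
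Two chains \emph{agree on} $(m,N]$ if they receive the same symbols at
the times $m+1,\dots,N$. Among all couplings of their first $N$ steps,
the largest probability of this event is
$1-\dtv(P_x^{m,N},P_y^{m,N})$. To attain it, draw the two windows from
a maximal coupling \cite{lindvall}, and then draw the first $m$
symbols of each chain conditionally on its own window.

For two laws on $S^N$, let $\bar d_N$ be the minimum, over their
couplings, of the expected proportion of coordinates that differ. A
stationary $S$-valued process $(\xi_i)_{i\in\ZZ}$ is \emph{very weak
Bernoulli} if for each $\epsilon>0$ there is an $N$ such that, for all
$k\ge0$,
$$\mathbb E\,\bar d_N\bigl(
  \operatorname{law}(\xi_1,\dots,\xi_N\mid\xi_{-k},\dots,\xi_0),\,
  \operatorname{law}(\xi_1,\dots,\xi_N)\bigr)\le\epsilon.$$
Ornstein's theorem \cite{ornstein} states that an ergodic process with
this property is isomorphic to a Bernoulli shift.

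\begin{lem}\label{l.window}
  The conclusions of Theorem \ref{t.main} hold if, for every
  $\epsilon\in(0,1)$, there are integers $m,N$ with
  $1\le m\le\epsilon N$ and $\beta(m,N)\le\epsilon$.
\end{lem}

\begin{proof}
  Agreement on $(m,N]$ means that $x^{(N)}\sim_{N-m}y^{(N)}$. Hence,
  for $f\in C(X_+)$,
  $$\var_0\CL^Nf\le\var_{N-m}f+\epsilon\var_0f.$$
  The right side tends to zero with $\epsilon$, because
  $N-m\ge1/\epsilon-1$. Since $\CL$ is an averaging operator, the
  oscillation $\var_0\CL^nf$ is nonincreasing in $n$, so it tends to
  zero. For any $g$-measure $\mu$, the number
  $\int f\,d\mu=\int\CL^nf\,d\mu$ lies between the extreme values of
  $\CL^nf$. Thus $\CL^nf\to\int f\,d\mu$ uniformly, and so $\mu$ is
  unique and mixing.

  Read the natural extension $(x_i)_{i\in\ZZ}$ of $\mu$ backwards, as
  $\xi_i=x_{-i}$. Because $\CL^{*N}\mu=\mu$, the law of
  $(\xi_1,\dots,\xi_N)$ given $(\xi_0,\xi_{-1},\dots)=x$ is
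  $P_x^{0,N}$. Both laws in the very weak Bernoulli condition are
  therefore mixtures of the $P_x^{0,N}$. Any two such mixtures can be
  coupled to agree on $(m,N]$ with probability at least $1-\epsilon$,
  so their $\bar d_N$-distance is at most
  $m/N+\epsilon\le2\epsilon$. Ornstein's theorem applies, and
  reversing time preserves the Bernoulli property.
\end{proof}

\subsection{The coupling argument}

Put $\psi(t)=t+\sqrt t$. The following Hellinger estimate, proved in
Section \ref{s.hell}, bounds the cost of keeping two chains together.

\begin{lem}\label{l.hell}
  If $x\sim_ny$ and $b\ge1$, then the chains started at $x$ and $y$
  can be coupled to agree on $(0,b]$ with probability at least
  $e^{-\psi(bv_n^2)}$.
\end{lem}

We build couplings in stages. Each stage couples the chains started
from the two current states, for a number of steps determined by the
joint history so far. Both marginals remain $g$-chains: given the
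joint history before a stage and one chain's own symbols since then,
that chain's next symbol has the law prescribed by $g$.

\begin{lem}\label{l.twice}
  For $n\ge1$ and $N>4n$,
  $$1-\beta(3n,N)\ge\bigl(1-\beta(n,2n)^2\bigr)\,e^{-\psi(Nv_n^2)}.$$
\end{lem}

\begin{proof}
  From any two states, the next $2n$ steps can be coupled so that the
  last $n$ new symbols agree with probability at least
  $1-\beta(n,2n)$. Make this attempt at time $0$ and, if it fails,
  once more at time $2n$. If both attempts fail, continue
  independently.

  With probability at least $1-\beta(n,2n)^2$, an attempt succeeds,
  ending at a time $\tau\in\{2n,4n\}$ with
  $x^{(\tau)}\sim_ny^{(\tau)}$. In that case use Lemma \ref{l.hell}
  for the remaining $N-\tau$ steps. With conditional probability at
  least $e^{-\psi(Nv_n^2)}$, the chains then agree on $(\tau-n,N]$,
  which contains $(3n,N]$.
\end{proof}

\subsection{Summing over scales and the proof of Theorem \ref{t.main}}

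The hypothesis enters only through the next lemma, which is proved in
Section \ref{s.log}.

\begin{lem}\label{l.log}
  Condition \eqref{e.jop} implies \eqref{e.log}.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
  Set $\beta_j=\beta(3^j,2\cdot3^j)$ and $t_j=3^jv_{3^j}^2$. Lemma
  \ref{l.twice}, with $n=3^j$ and $N=6n$, reads
  $$1-\beta_{j+1}\ge(1-\beta_j)(1+\beta_j)\,e^{-\psi(6t_j)}.$$
  We have $1-\beta_0\ge\min g>0$, since from any initial state $\xi_2$
  takes each value with probability at least $\min g$. Iterating, and
  using $1-\beta_J\le1$, we get
  \begin{equation}\label{e.sum}
    \sum_{j=0}^{J-1}\log(1+\beta_j)
    \le-\log\min g+\sum_{j=0}^{J-1}\psi(6t_j).
  \end{equation}

  As $v_k$ is nonincreasing, $t_0\le V(1)$ and
  $t_j\le\frac32\bigl(V(3^j)-V(3^{j-1})\bigr)$ for $j\ge1$. Hence
  $\sum_{j<J}t_j\le\frac32V(n)$ whenever $3^{J-1}\le n<3^J$. By
  \eqref{e.log}, the averages $J^{-1}\sum_{j<J}t_j$ tend to zero along
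  some sequence $J\to\infty$. Along that sequence the averages of
  $\psi(6t_j)$ also tend to zero, since $\psi$ is concave, and by
  \eqref{e.sum} so do those of $\log(1+\beta_j)$. Therefore
  $$\liminf_{j\to\infty}\bigl(t_j+\log(1+\beta_j)\bigr)=0.$$

  Choose a subsequence on which $t_j\to0$ and $\beta_j\to0$. For each
  fixed integer $K>4$, Lemma \ref{l.twice} gives, on this subsequence,
  $$1-\beta(3\cdot3^j,K\cdot3^j)\ge(1-\beta_j^2)\,e^{-\psi(Kt_j)}
    \longrightarrow1.$$
  Since $3/K$ is arbitrarily small, Lemma \ref{l.window} finishes the
  proof.
\end{proof}

\subsection{Examples}

We have shown that \eqref{e.log} alone gives the conclusions of
Theorem \ref{t.main}. The three special cases in \cite{jop} can
therefore be read off without choosing any blocks.

If $\sum_nv_n^2<\infty$, or if $v_n=o(1/\sqrt n)$, then
$V(n)=o(\log n)$.

The remaining case is $\sum_ne^{-c(v_1+\dots+v_n)}=\infty$ for some
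$c>1/2$. In fact any $c>0$ will do. Divergence forces
$v_1+\dots+v_n\le(2/c)\log n$ for infinitely many $n$. Since
$v_n\to0$, we also have $V(n)\le\eta(v_1+\dots+v_n)+O(1)$ for each
fixed $\eta>0$, and \eqref{e.log} follows.

\section{Remaining proofs}

\subsection{Proof of Lemma \ref{l.hell}}\label{s.hell}

If $p,q>0$ and $|\log(p/q)|\le v_n$, then
$$\frac{p+q}{2\sqrt{pq}}=\cosh\Bigl(\frac12\log\frac pq\Bigr)
  \le e^{v_n^2/8}.$$
For a finite word $w$, apply this to $p=g(awx)$ and $q=g(awy)$, and
sum over $a$, to get
$$\sum_{a\in S}\sqrt{g(awx)\,g(awy)}\ge e^{-v_n^2/8}.$$
Write $P=P_x^{0,b}$, $Q=P_y^{0,b}$, $d=\dtv(P,Q)$ and
$u=bv_n^2$. Summing out the $b$ symbols one at a time, the newest
first, gives $\sum\sqrt{PQ}\ge e^{-u/8}$. By the Cauchy--Schwarz
inequality,
$$e^{-u}\le\Bigl(\sum\sqrt{PQ}\Bigr)^2
  \le\sum\min(P,Q)\cdot\sum\max(P,Q)=(1-d)(1+d).$$
Thus $d^2\le1-e^{-u}\le u$, and
$1-d\ge e^{-u}/(1+\sqrt u)\ge e^{-\psi(u)}$. \qed

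\subsection{Proof of Lemma \ref{l.log}}\label{s.log}

If \eqref{e.log} fails, there is a $c>0$ with $V(n)\ge c\log n$ for
all large $n$. Since $r_l\to0$, we have
$8s_l\le4r_l^2\le\frac c2r_l$ for all large $l$. Hence, for large $l$,
$$c\log B_l\le V(B_l)=8(s_1+\dots+s_l)
  \le\frac c2(r_1+\dots+r_l)+O(1),$$
so that $e^{-r_1-\dots-r_l}=O(B_l^{-2})$. But
$\sum_lb_lB_l^{-2}\le\sum_nn^{-2}<\infty$, contradicting
\eqref{e.jop}. \qed

\subsection{Proof of the total variation versions}

The proof of Theorem \ref{t.main} is complete, and does not use this
subsection. Theorems 2.2 and 2.5 of \cite{jop} are variants in which
$r_l$ bounds a total variation distance directly. For completeness we
show that they too hold as originally stated. Here we keep the block
coupling of \cite{jop}, marking the failed blocks as in \cite{hulse},
but the law of large numbers replaces the Renewal Theorem.

Let the $r_l\ge0$ now be arbitrary. The sequence $(b_l,r_l)_{l=1}^M$
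is \emph{valid} if
$1-\dtv(P_x^{0,b_l},P_y^{0,b_l})\ge e^{-r_l}$ whenever $l\le M$ and
$x\sim_{B_{l-1}}y$. Put
$$w_l=b_l\,e^{-r_1-\dots-r_{l-1}},\qquad
  \delta=\frac{\sum_{l\le M}w_l(1-e^{-r_l})}{\sum_{l\le M}w_l}.$$

\begin{prop}\label{p.tv}
  If the infimum of $\delta$ over finite valid sequences is zero, then
  the conclusions of Theorem \ref{t.main} hold.
\end{prop}

\begin{proof}
  Couple the chains in repeated rounds. At stage $l$ of a round, toss
  a fresh coin with success probability $e^{-r_l}$, and extend both
  chains by $b_l$ symbols so that success forces agreement. This is
  possible because, by validity, the two laws dominate a common
  measure of mass $e^{-r_l}$. The round ends at the first failure,
  whose block of times we mark, or else after stage $M$.

  The chains agree off the marked set $Z$, whose law does not depend
  on the initial states. A round has mean length $\sum w_l$ and marks
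  $\sum w_l(1-e^{-r_l})$ times on average, so $Z$ almost surely has
  density $\delta$. For $\epsilon>\delta$ and large $N$, we thus have
  $\mathbb E|Z\cap(0,N]|\le\epsilon N$, and so
  $\bar d_N(P_x^{0,N},P_y^{0,N})\le\epsilon$ for all $x,y$.

  Taking $N$ to be a multiple of a given $k$, we also find an interval
  $(n-k,n]$ that meets $Z$ with probability at most $k\epsilon$. Then
  $\var_0\CL^nf\le\var_kf+k\epsilon\var_0f$. Let $\epsilon\to0$ and
  then $k\to\infty$, and conclude as in Lemma \ref{l.window}.
\end{proof}

This contains \cite[Theorem 2.2]{jop}, where the numerator of $\delta$
has an extra term $1$. In \cite[Theorem 2.5]{jop} the sequence is
infinite and valid from some level on, with $r_l\to0$ and
$\sum w_l=\infty$. As $g>0$, enlarging finitely many $r_l$ makes it
valid at every level. Then $\delta\to0$ as $M\to\infty$, and
Proposition \ref{p.tv} applies.

\end{document}
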